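# Making a Mixed Policy the Unique Equilibrium of a Multiplayer Markov Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu et al. determined which policies can be made the unique equilibrium of a two-player zero-sum Markov game, and how to do so at near-minimum cost. We determine the installable policies for any number of players, in both zero-sum and general-sum games. With three or more players and action sets of equal size, every policy is installable. We then minimize costs incurred on the path of play in general-sum games. For balanced support sizes, twelve unused actions per stage suffice to make uniqueness arbitrarily cheap, whatever the size of the game. With more unused actions it is exactly free. Finally, we handle arbitrary convex costs and reward bounds in zero-sum network games.

## 1. Problem and results

There are $n\ge2$ players, and player $i$ has $m_i\ge2$ actions. The finite state set, the horizon $H$, the transitions $P_h(s'\mid s,a)$ and the initial distribution are fixed.

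A designer has a target Markov policy profile $\sigma$, a bound $b\in(0,\infty]$, a convex set $\mathcal V\subseteq\mathbb R^n$ and a cost $\ell$. Rewards $r$ are **feasible** if $\sigma$ is the unique Markov perfect equilibrium (MPE), its value vector lies in $\mathcal V$, and all rewards lie in $[-b,b]$. The designer minimizes $\ell(r)$ over feasible $r$. Running times refer to rational inputs given as tables. Existence statements hold for real data.

A **stage** is a pair $(h,s)$. At a given stage, put
$$d_i=|\operatorname{supp}\sigma_{i,h}(s)|-1,\qquad D=\sum_i d_i,$$
and let $E$ be the total number of actions that $\sigma$ leaves unused. The stage is **balanced** if $2d_i\le D$ for all $i$.

### Previous results

- **Two-player zero-sum games.** Wu et al. [1, Theorems 6 and 7] show that the problem is feasible exactly when $d_1=d_2$ at every stage and the value range meets $(-Hb,Hb)$. Their randomized algorithm approaches the optimum for Lipschitz costs, at a linear rate for piecewise linear costs. They list general-sum and multiplayer games as open.
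- **General-sum reward design.** Existing algorithms install dominant-strategy equilibria [2], strict equilibria [3], or pure equilibria with discrete rewards [4]. None installs a mixed Nash equilibrium uniquely.
- **Existence in normal form.** Kreps settled two-player targets [5] and completely mixed $n$-player targets [6]. Bailey [7] found balance and parity conditions for zero-sum polymatrix games with unconstrained strategies.
- **Uniqueness through unused actions.** Off-path payments go back to Monderer and Tennenholtz [8]. An equilibrium can be made unique by adding *inferior* replies exactly when it is isolated and has index $+1$. See von Schemde and von Stengel [9] for nondegenerate bimatrix games, and Govindan, Laraki and Pahl [10] in general.

### New results

**Theorem 1 (installable policies).** Fix any transitions and any $v\in(-Hb,Hb)^n$. There are rewards in $[-b,b]$ for which $\sigma$ is the unique MPE and has value $v$ if and only if, at every stage, every player $i$ satisfies
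$$d_i\le\sum_{j\ne i}d_j\qquad\text{or}\qquad\Big(n\ge3\ \text{ and }\ d_i<\sum_{j\ne i}(m_j-1)\Big).\tag{1}$$
Such rewards can be computed in polynomial time. They can be taken zero-sum if $\sum_i v_i=0$.

For $n=2$, condition (1) is the condition of [1]. The second alternative has no counterpart in [1, 5, 6]. In particular, **if $n\ge3$ and all $m_i$ are equal, every policy is installable.**

Call an entry $r_{i,h}(s,a)$ **on-path** if $a\in\operatorname{supp}\sigma_h(s)$. A cost is on-path if it depends only on these entries. The main example is the "forever cost" of [1]: the expected total of $|r-r^\circ|$ under $\sigma$, where $r^\circ$ is the original reward.

Let $\mathcal F$ be the set of rewards for which the value of $\sigma$ lies in $\mathcal V$ and, at each stage, each player is indifferent among her support actions when $\sigma$ is otherwise followed. This convex set contains all feasible rewards. Define two types of stage.

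- **Type A:** either $D=0$, or the following all hold: at least three players have an unused action, $E>D$, and $E\ge m_i$ whenever $d_i>0$.
- **Type B:** the stage is balanced, and three players have at least four unused actions each.

**Theorem 2 (general-sum games).** Let $b=\infty$, let the transitions be arbitrary, and let $r\in\mathcal F$.

(a) If every stage has type A, a deterministic polynomial-time algorithm finds feasible rewards equal to $r$ on every on-path entry. They are zero-sum if $r$ is.

(b) If every stage has type A or B, then for $\xi,p\in(0,1)$ a randomized algorithm finds, with probability at least $1-p$, feasible rewards within $\xi$ of $r$ on every on-path entry. Its time is polynomial in the input size, $\log(1/\xi)$ and $\log(1/p)$.

Consequently, for every continuous on-path cost, the optimal cost equals $\inf_{\mathcal F}\ell$.

For the forever cost and polyhedral $\mathcal V$, this infimum is a linear program, and (a) returns an exact optimum.

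To illustrate the hypotheses, suppose all players have $m$ actions. If $n\ge3$ and all supports have size at most $m/2$, every stage has type A. If $n\ge4$, part (b) needs only three players with four unused actions each at every stage. Indeed, an unbalanced stage then has $D<2(m-1)<E$, so it has type A.

Theorem 2 assumes nothing about index or isolation. It escapes the obstruction of [9, 10] because our unused actions may tie with the equilibrium actions. That such ties can coexist with uniqueness for three players is known from examples; see Viossat [11].

The last result covers all convex costs and finite $b$. In a **zero-sum network game**, the players form a connected graph and
$$r_{i,h}(s,a)=\sum_{j\sim i}B^{ij}_{h,s}(a_i,a_j),\qquad B^{ji}_{h,s}=-(B^{ij}_{h,s})^\top .$$
Transitions are arbitrary if $n=2$. If $n\ge3$, they have the form $\sum_iP_{i,h}(s'\mid s,a_i)$. The designer must stay in this class. For $n=2$ this is exactly the model of [1].

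**Theorem 3 (network games).** Suppose $\mathcal V$ contains a given $v\in(-Hb,Hb)^n$ with $\sum_i v_i=0$. The problem is feasible if and only if, at each stage, the edges can be given nonnegative integer weights summing to $d_i$ at each player $i$.

In that case there is an explicit feasible $r^1$ with the following property. Let $r$ belong to the convex relaxation in which $\sigma$ need only be an MPE, and let $\tau\in(0,1]$. A deterministic polynomial-time algorithm finds $t\in(0,\tau]$ such that $r^t=(1-t)r+tr^1$ is feasible. For every convex cost,
$$\ell(r^t)\le\ell(r)+\tau\,|\ell(r^1)-\ell(r)|.$$

Even for two players, this removes the randomness from [1] and extends its linear gap to all convex costs.

## 2. Preliminaries

Define the stage games of $\sigma$ by $V_{H+1}=0$ and
$$Q_h(s,a)=r_h(s,a)+\sum_{s'}P_h(s'\mid s,a)V_{h+1}(s'),\qquad V_h(s)=Q_h(s,\sigma_h(s)).$$
Both $Q$ and $V$ are linear in $r$.

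**Lemma 1.** The policy $\sigma$ is the unique MPE if and only if $\sigma_h(s)$ is the unique Nash equilibrium of $Q_h(s,\cdot)$ at every stage.

*Proof.* Sufficiency is backward induction. Conversely, suppose $\sigma$ is an MPE and some stage game has another equilibrium. Use it at that stage, and keep $\sigma$ at all other stages of the same or later periods. Complete the earlier periods backward using Nash's theorem. This gives another MPE. ∎

If we replace the stage games by games $Q'$ with the same payoffs at $\sigma$, the rewards $r+Q'-Q$ realize them and leave $V$ unchanged. We can therefore treat stages separately, and we drop $(h,s)$.

**Coordinates.** Choose a *reference action* in each player's support. Each other action $c$ of player $i$ is a *coordinate owned by $i$*. For a mixed profile $x$, put $z_c=x_i(c)-\sigma_i(c)$.

A coordinate is **inner** if it is in the support and **spare** otherwise. There are $D$ inner and $E$ spare coordinates. Put $L=D+E$. Spare coordinates satisfy $z_c\ge0$, and $z=0$ means $x=\sigma$. All norms are maximum norms, so $\|z\|\le1$. Let $\mu$ be the smallest positive probability in $\sigma$.

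**Gains.** The *gain* $g_c(x)$ is the owner's payoff from $c$ minus her payoff from the reference action. Conversely, take any functions $g_c$ that are affine in each player's strategy and independent of the owner's strategy. They are the gains of the game
$$u_i(x)=\sum_{c\text{ owned by }i}z_c\,g_c(x),\tag{2}$$
which pays zero at $\sigma$.

Say that $z$ **responds to** a vector $g$ if each player's strategy maximizes her part of $\sum_cz_cg_c$. An equilibrium is a profile that responds to its own gain vector.

Suppose $z$ responds to $g$, and put $T=z\cdot g$. Compare each player's strategy with $\sigma_i$, and with $\sigma_i$ after moving mass $\mu$ between $c$ and the reference action. This gives
$$T\ge0,\qquad T\ge\mu g_c\ \text{ for all }c,\qquad T\ge\mu|g_c|\ \text{ for inner }c.\tag{3}$$

## 3. A game whose uniqueness is robust

A **scheme** is a family of disjoint groups of coordinates that covers all inner coordinates. It consists of:

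- pairs $(c,c')$ with different owners and $c$ inner;
- at most one triple $(\gamma,\alpha,\beta)$ with three different owners and $\gamma$ inner.

If there is no triple, all paired coordinates must be inner. Coordinates outside the scheme are **idle**. The pairs will play matching pennies, and the triple is a relative of Jordan's three-player version [12].

Define a skew-symmetric matrix $S$ as follows. Set $S_{cc'}=1$ for each pair. If there is a triple, choose for each pair a coordinate $\pi(c)\in\{\alpha,\beta\}$ whose owner differs from that of $c$, and set
$$S_{\gamma\alpha}=1,\qquad S_{\gamma\beta}=-1,\qquad S_{c\,\pi(c)}=-1.$$
Transposed entries have the opposite sign, and all other entries are zero. Let $Z$ be the game (2) with gains
$$g^Z(z)=Sz-\varepsilon z_\beta\mathbf e_\alpha-\mathbf 1_{\rm idle},\qquad\varepsilon=\frac{\mu}{16L}.$$
Terms involving $\alpha,\beta$ are omitted when there is no triple.

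The payoffs of $Z$ sum to $-\varepsilon z_\alpha z_\beta-\sum_{\rm idle}z_c$. Each term of this sum is independent of some player's strategy. Subtracting the term from that player's payoff changes no gains, so **we may take $Z$ zero-sum**.

**Lemma 2.** Let $\delta=\varepsilon/(8L)$. No $z\ne0$ responds to a vector $g$ with $\|g-g^Z(z)\|\le\delta\|z\|$. In particular, $\sigma$ is the unique equilibrium of $Z$.

*Proof.* Suppose otherwise, and let $R=\|z\|>0$. By skew-symmetry and (3),
$$0\le T\le-\varepsilon z_\alpha z_\beta-\sum_{\rm idle}z_c+\varepsilon R^2/8.\tag{4}$$
Hence $T$ and all idle coordinates are at most $2\varepsilon R<R$. So the norm $R$ is attained at a coordinate of the scheme.

Put $\rho=4\varepsilon R/\mu=R/(4L)$. By (3), every coordinate $c$ of the scheme satisfies
$$(Sz)_c\le T/\mu+(\varepsilon+\delta)R\le\rho.$$
For inner $c$ we likewise have $|(Sz)_c|\le\rho$. Without a triple this gives $R\le\rho$, a contradiction.

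Now suppose there are a triple and $k$ pairs, so $2k+3\le L$. The sums below run over the first members $c$ of the pairs. We have
$$-z_c=(Sz)_{c'}\le\rho,\qquad\sum z_c=(Sz)_\alpha+(Sz)_\beta\le2\rho.$$
Thus $\sum|z_c|\le(2k+2)\rho$. Rows $\alpha$ and $\beta$ then give $|z_\gamma|\le(2k+3)\rho\le R/4$. So $R$ is attained at $\alpha$, at $\beta$, or at some $c'$.

Rows $\gamma$ and $c$ give $|z_\alpha-z_\beta|\le\rho$ and $|z_{c'}-z_{\pi(c)}|\le\rho$. Therefore $z_\alpha$ and $z_\beta$ both lie within $2\rho\le R/6$ of a single number of absolute value $R$. It follows that $z_\alpha z_\beta\ge R^2/2$, contradicting (4). ∎

**Lemma 3.** A balanced stage has a scheme that uses only inner coordinates.

*Proof.* List the inner coordinates $c_1,\dots,c_D$ grouped by owner, and let $k=\lfloor D/2\rfloor$. Each player owns at most $k$ of them, so positions at distance at least $k$ have different owners. If $D$ is even, pair $c_j$ with $c_{j+k}$ for $1\le j\le k$. If $D$ is odd, take the triple $(c_1,c_{k+1},c_{2k+1})$ and the same pairs for $2\le j\le k$. ∎

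## 4. Proof of Theorem 1

**Necessity.** By Lemma 1 it suffices to consider one stage. For $n=2$ we use Kreps's theorem [5]: the two strategies in the unique equilibrium of a bimatrix game have supports of equal size.

Let $n\ge3$, let $\sigma$ be an equilibrium, and suppose player $i$ violates (1). Put $L'=\sum_{j\ne i}(m_j-1)$, so $L'\le d_i$. Changing her inner coordinates by $\zeta$ leaves her own gains unchanged. It changes the other players' gains by $A\zeta$, for a linear map $A:\mathbb R^{d_i}\to\mathbb R^{L'}$.

If $A$ has a nontrivial kernel, choose $\zeta\ne0$ in it. Otherwise $A$ is bijective and $L'=d_i>\sum_{j\ne i}d_j$. Some other player then owns a spare coordinate $c$, and we choose $\zeta$ with $A\zeta=-\mathbf e_c$.

In both cases, a small step along $\zeta$ preserves all supports and indifferences, and makes no unused action more attractive. This yields a second equilibrium.

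**Sufficiency.** We show that every stage has a scheme. Lemma 3 covers balanced stages. Otherwise some player $i$ has
$$\sum_{j\ne i}d_j<d_i<\sum_{j\ne i}(m_j-1),\qquad n\ge3.$$
Choose $d_i+1$ coordinates of the other players, including all their inner ones. At least two further coordinates are chosen freely, so we can ensure that the set contains coordinates $\alpha,\beta$ with different owners. Let $\gamma$ be an inner coordinate of $i$. Pair her other $d_i-1$ inner coordinates with the rest of the set. This is a scheme.

At each stage, use the reward $\kappa Z+v/H$, with $\kappa>0$ small enough to respect the bound $b$. Then $V_h(s)=(H-h+1)v/H$ for all $s$, so each stage game is $\kappa Z$ plus a constant. Lemmas 1 and 2 give uniqueness. The value is $v$, and the rewards are zero-sum if $\sum_iv_i=0$. ∎

## 5. Proof of Theorem 2(a)

Fix a stage of type A, and let $u$ be its stage game restricted to the supports. Extend $u$ to a game $\bar u$ by treating every unused action as a copy of its owner's reference action.

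Since $r\in\mathcal F$, all gains of $\bar u$ vanish at $\sigma$. At a general profile they are at most $4L\|u\|\|z\|$ in absolute value. This holds because gains at pure profiles are bounded by $2\|u\|$, and $\sum_j\|x_j-\sigma_j\|_1\le2L\|z\|$.

We claim there is a scheme in which $\alpha$, $\beta$ and all second members $c'$ are spare. If $D=0$, take the empty scheme. Otherwise, among the players with $d_i>0$, take one with the most actions, and let $\gamma$ be one of her inner coordinates. Let $\alpha,\beta$ be spare coordinates of two other players.

It remains to match the other $D-1$ inner coordinates into the other $E-2$ spare ones, with different owners in each pair. We check Hall's condition.

- A set with at least two owners is adjacent to all $E-2\ge D-1$ remaining spare coordinates.
- For a set with a single owner $i$, it suffices that $i$ owns at most $E-2$ remaining coordinates in total. If $i$ appears in the triple, she owns $m_i-2\le E-2$. Otherwise she owns $m_i-1$, which is too many only if $m_i=E$. In that case the owner of $\gamma$ also has $E$ actions. Counting these two players and the owners of $\alpha,\beta$ gives $D+E\ge2(E-1)+2$, contradicting $E>D$.

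This proves the claim. Every monomial in the resulting game $Z$ contains a spare coordinate, so $Z$ vanishes on all on-path profiles.

Use the stage game $\bar u+KZ$ with $K=1+4L\|u\|/\delta$. It agrees with $u$ on path, and it is zero-sum if $u$ is. Its gains, divided by $K$, satisfy the hypothesis of Lemma 2. So $\sigma$ is its unique equilibrium, and Lemma 1 finishes the proof. ∎

## 6. Proof of Theorem 2(b)

It remains to treat a stage of type B with $D>0$. We divide $p$ by the number of stages and keep the name $p$.

The twelve unused actions will measure just two inner coordinates. We use these measurements in two ways. A linear feedback removes other equilibria near $\sigma$. The robust game of Section 3, played at stakes proportional to the measurements, removes those far from $\sigma$.

Let $u$ be the restricted game, $Y\subset\mathbb R^D$ the set of coordinate vectors of its mixed profiles, and $G$ its gain map. Then $G(0)=0$. A *block* is the set of coordinates of one player. Lemmas 2 and 3, applied to the restricted action sets, give a matrix $M$ with zero diagonal blocks and a number $\delta>0$ such that
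$$\text{no }y\in Y\setminus\{0\}\text{ responds to a }g\text{ with }\|g-My\|\le\delta\|y\|.\tag{5}$$
The matrix $M$ is invertible, since a small kernel vector would respond to $g=0$.

Take two players with the largest $d_i$, and choose an inner coordinate $\phi$ of one and $\psi$ of the other. Put $\chi_i=1$ for these two players and $\chi_i=0$ for the rest. By balance and this choice,
$$d_i-\chi_i<D-d_i\quad\text{for all }i.\tag{6}$$
Write $\lambda y=y_\phi+y_\psi$, regarding $\lambda$ as a row vector.

Let $\mathcal X$ be the space of $D\times D$ matrices with zero diagonal blocks. For $X\in\mathcal X$, formula (2) lets us add $Xy$ to the gains. This preserves the payoffs at $\sigma$ and changes each entry of $u$ by at most $D^2\max|X_{cc'}|$.

Below, $C$ denotes a computable bound that may change from line to line and depends only on parameters already fixed. Every such bound has polynomially many bits, and so does every parameter we choose.

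### Step 1: local feedback

Let $J$ be the derivative of $G$ at $0$. We claim that for generic $X\in\mathcal X$ there are no $\tau\in\mathbb C$ and $\zeta\in\mathbb C^D\setminus\{0\}$ with
$$(J+X+\tau M)\zeta=0,\qquad\lambda\zeta=0.$$
Count complex dimensions, taking $\zeta$ up to scale.

- If $\zeta$ has at least two nonzero blocks, the first equation imposes $D$ independent affine conditions on $X$. The pairs $(\tau,\zeta)$ form a family of dimension at most $D-1$.
- If $\zeta$ is supported on block $i$, it imposes $D-d_i$ independent conditions. The family has dimension at most $d_i-\chi_i$, which is smaller by (6).

So the exceptional $X$ lie in a proper algebraic subset, proving the claim.

For generic $X$, therefore, $A=M^{-1}(J+X)$ has no eigenvector in $\ker\lambda$. We use two standard facts from linear control [13]. First, this condition is equivalent to linear independence of $\lambda,\lambda A,\dots,\lambda A^{D-1}$ (the Hautus test). Second, under this condition, Ackermann's formula gives a vector $f'$ for which $A+f'\lambda$ has any prescribed real monic characteristic polynomial of degree $D$.

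The determinant of these $D$ rows is a nonzero polynomial in $X$ of degree at most $D^2$. Draw the free entries of $X$ independently from a grid of at least $3D^2/p$ points in $[-\xi/(2D^2),\xi/(2D^2)]$. By the Schwartz–Zippel lemma, the determinant is nonzero with probability at least $1-p/3$. Absorb this perturbation into $u$, $G$ and $J$.

Choose $f'$ so that all eigenvalues of $U=M^{-1}J+f'\lambda$ equal $1$, and put $f=Mf'$. For $\tau\ge0$,
$$(U+\tau I)^{-1}=\sum_{k=0}^{D-1}\frac{(I-U)^k}{(1+\tau)^{k+1}}.$$
Hence we can compute $\nu\in(0,1]$ such that
$$\|(J+f\lambda+\tau M)y\|\ge4\nu\|y\|\quad\text{for all }y\text{ and all }\tau\ge0.\tag{7}$$

### Step 2: an ideal gain map

Choose $\rho\in(0,\mu/D)$ such that $\|G(y)-Jy\|\le\nu\|y\|$ whenever $\|y\|\le\rho$. A player whose block has norm at most $\rho$ uses all her actions in the restricted game. Also choose $\tau_0$ such that
$$\|G(y)+f\lambda y\|+2\|y\|\le\tau_0\delta\|y\|\quad\text{on }Y.$$

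Numbers $0<\omega<\kappa<\min(\rho,\nu)$ will be fixed below. Let $\xi_1=\min(\xi/(2D^2),\nu/D)$. Draw a new $X\in\mathcal X$ with independent free entries, uniform on an evenly spaced grid of mesh at most $\omega$ spanning $[-\xi_1,\xi_1]$. Then $\|Xy\|\le\nu\|y\|$. Put $K=\tau_0/\omega$ and
$$\Phi(y)=G(y)+Xy+f\lambda y+K(|y_\phi|+|y_\psi|)My.$$

**Lemma 4.** For suitable $\kappa$ and $\omega$, the following holds with probability at least $1-2p/3$. No $y\in Y\setminus\{0\}$ responds to a $g$ with $\|g-\Phi(y)\|\le\omega\|y\|$.

*Proof.* Suppose $y$ does, and put $\tau=K(|y_\phi|+|y_\psi|)$. If $\tau\ge\tau_0$, then $g/\tau$ contradicts (5). If $\|y\|\le\rho$, then $y$ is completely mixed and $g=0$. But (7) gives $\|g\|\ge(4\nu-3\nu)\|y\|>0$.

We are left with
$$\tau<\tau_0,\quad\|y\|>\rho,\quad|y_\phi|,|y_\psi|\le\omega,\quad\|g-G(y)-Xy-\tau My\|\le C\omega.\tag{8}$$
We bound the probability that such a pair $(\tau,y)$ exists. In this proof, $C$ is independent of $\kappa$, $\omega$ and $X$.

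*Case 1: every block except one, say block $i$, has norm below $\kappa$.* The other players are completely mixed, so $g$ vanishes outside block $i$. Obtain $y'$ from $y$ by zeroing the other blocks and the coordinates $\phi,\psi$. Then $\|y'-y\|\le\kappa$ and $\|y'\|>\rho$.

Since $G$ is affine in block $i$, we have $G(y')=Jy'$. So for $\zeta=y'/\|y'\|$, the $D-d_i$ entries of $(J+X+\tau M)\zeta$ outside block $i$ are at most $C\kappa$ in absolute value.

The possible pairs $(\tau,\zeta)$ have a $\kappa$-net of size $C\kappa^{-(d_i-\chi_i)}$, and the same bounds hold at a net point with a larger $C$. The rows of $X$ are independent and $\|\zeta\|=1$. Hence a fixed net point satisfies the bounds with probability at most $(C\kappa)^{D-d_i}$. By (6) and a union bound, Case 1 has probability at most $C\kappa$.

*Case 2: at least two blocks have norm at least $\kappa$.* Let $k$ be the dimension of the smallest face of $Y$ containing $y$. Since $\omega<\mu$, the actions $\phi$ and $\psi$ have probabilities strictly between $0$ and $1$. They have different owners, so they can serve as two of the $k$ free coordinates on this face. By (8), the possible pairs $(\tau,y)$ on the face have an $\omega$-net of size $C\omega^{-(k-1)}$. We choose the net among points with two blocks of norm at least $\kappa$.

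For each player, fix a base action used on the face, choosing the reference action (whose gain is zero) if it is used. Each of the other $k$ used actions must have the same gain as its owner's base action. At some net point, $G(y)+Xy+\tau My$ satisfies these $k$ equations to within $C\omega$.

Fix a net point, and condition on the rows of $X$ belonging to base actions. Each of the $k$ other rows has a random entry multiplying a coordinate of size at least $\kappa$. So the probability is at most $(C\omega/\kappa)^k$. There are at most $2^{D+n}$ faces. Hence Case 2 has probability at most $C\omega\kappa^{-D}$.

Choose $\kappa$, and then $\omega$, to make each of the two probabilities at most $p/3$. ∎

The map $\Phi$ need not be the gain map of a game. It contains absolute values, and it lets gains depend on their owners' strategies. The next two steps simulate it with unused actions.

### Step 3: a sensor

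For an input $t\in\mathbb R$ and vectors $w^+,w^-\in\mathbb R_{\ge0}^3$, define
$$F_1^\pm=\pm t+w_3^\pm-2w_2^\pm,\qquad F_2^\pm=\pm t+w_1^\pm-2w_3^\pm,\qquad F_3^\pm=w_2^\pm-w_1^\pm-w_1^\mp.$$
Expanding gives
$$w^\pm\cdot F^\pm=\pm t(w_1^\pm+w_2^\pm)-w_2^\pm(w_1^\pm+w_3^\pm)-w_3^\pm w_1^\mp.\tag{9}$$

**Lemma 5.** There is an absolute constant $C_0$ with the following property. Let $\theta\ge0$. Suppose all $F_j^\pm\le\theta$, and $F_j^\pm\ge0$ whenever $w_j^\pm>0$. Then
$$|w_j^\pm-\max(\pm t,0)|\le C_0\theta\quad\text{for all }j\text{ and both signs}.$$

*Proof.* First let $\theta=0$, so both expressions (9) vanish.

If $t>0$, then (9) gives $w_1^-=w_2^-=0$ and $w_3^-w_1^+=0$. The inequalities $F_1^+,F_2^+\le0$ force $w_2^+,w_3^+>0$. Then $F_3^+=0$ gives $w_1^+=w_2^+>0$. So $F^+=0$, whose solution is $w^+=(t,t,t)$. It follows that $w_3^-=0$. The case $t<0$ is symmetric.

If $t=0$, then (9) gives $w_2^\pm w_3^\pm=0$. The inequalities $F_1^\pm\le0$, $F_2^\pm\le0$ and $F_3^\pm\le0$ now give $w_3^\pm=0$, $w_1^\pm=0$ and $w_2^\pm=0$ in turn.

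For general $\theta$, fix the support of $w$. Consider the homogeneous linear system in $(t,w)$ that requires $w\ge0$, $F\le0$, $w=0$ off this support, and $F\ge0$ on it. Our point violates it by at most $\theta$. Hoffman's bound [14] says that the distance to the solution set of a fixed consistent linear system is at most a constant times the violation. There are only $64$ such systems, so the claim follows from the case $\theta=0$. ∎

### Step 4: the game

Call the three players with four unused actions *monitors*. Let $\eta>0$ be small. In this step, $z\in Y$ denotes the inner coordinates of a profile of the full game.

We build two sensors, with inputs $\eta z_\phi$ and $\eta z_\psi$. For each sensor, number the monitors so that monitors 1 and 2 do not own its input coordinate. The variables $w_j^+,w_j^-$ are the probabilities of two unused actions of monitor $j$. The two sensors use disjoint actions, twelve in total.

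For a monitor $j$, let $W_j$ be the sum of her four sensor probabilities. Let $\Lambda_j$ be the sum of her two "$+$" probabilities minus the sum of her two "$-$" probabilities. Prescribe the following gains.

- Each sensor action has gain $\eta^{-2}F_j^\pm$.
- Every other unused action has gain $-1$, so it is never played.
- Each inner coordinate $c$ has gain
$$g_c=G_c(z)+(Xz)_c+\frac{f_c}{\eta}\Lambda_{j(c)}+\frac K\eta\sum_{c'}M_{cc'}z_{c'}W_{j(c,c')}.\tag{10}$$

Here $j(c)$ is a monitor who does not own $c$, and $j(c,c')$ is a monitor who owns neither $c$ nor $c'$. Every gain is therefore affine in each player's strategy and independent of its owner's strategy.

To obtain payoffs, add the perturbation $X$ to $u$, extend by copies as in Section 5, and add the remaining gains through (2). Each of these last payoff terms contains a spare coordinate. So on-path payoffs change only through the two matrix perturbations, by at most $\xi$ in total. Payoffs at $\sigma$ do not change, and $\sigma$ is an equilibrium.

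Now take any equilibrium. Let $w$ collect its twelve sensor probabilities, and put
$$R=\eta\|z\|+\|w\|,\qquad\theta=\eta^2\max_{c\text{ inner}}|g_c|.$$
By (10), $\theta\le C\eta R$, with $C$ independent of $\eta$.

We first show that all $W_j<1$ once $\eta$ and $\theta$ are below an absolute constant. Optimality for each monitor gives
$$\sum wF\ge\max(0,\max F)-\theta,$$
where the sum and the inner maximum run over her four sensor actions. If the assertion failed, compactness would give a nonzero $w$ satisfying these inequalities with zero inputs and $\theta=0$. By (9), their left sides sum to at most zero. Hence $F\le0$ and $w\cdot F=0$. Lemma 5 then gives $w=0$, a contradiction.

So each monitor plays some action in the support of $\sigma$. Her optimal gain, multiplied by $\eta^2$, therefore lies in $[0,\theta]$, and Lemma 5 applies to both sensors. It gives $R\le2\eta\|z\|+C\eta R$. For small $\eta$ we obtain
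$$R\le4\eta\|z\|,\qquad\theta\le C\eta^2\|z\|.$$
If $z=0$, then $w=0$ and the equilibrium is $\sigma$.

Suppose $z\ne0$. By Lemma 5, $\Lambda_j/\eta$ is within $C\eta\|z\|$ of $\lambda z$, and $W_j/\eta$ is within $C\eta\|z\|$ of $|z_\phi|+|z_\psi|$. So the vector $g$ of inner gains satisfies $\|g-\Phi(z)\|\le C\eta\|z\|$.

Condition each player's strategy on her support under $\sigma$, and let $y\in Y$ be the resulting profile. It responds to $g$, and $\|y-z\|\le C\|w\|\le C\eta\|z\|$. The map $\Phi$ is $C$-Lipschitz on $Y$. For small $\eta$, we conclude that $y\ne0$ and
$$\|g-\Phi(y)\|\le C\eta\|y\|\le\omega\|y\|.$$
This contradicts Lemma 4, so $\sigma$ is the unique equilibrium.

All requirements on $\eta$ are met by taking $\eta=\omega/C$ for a sufficiently large $C$. Thus $\eta$ has polynomially many bits. Lemma 1 completes the proof of (b).

Finally, $\mathcal F$ contains all feasible rewards, and the on-path entries of any point of $\mathcal F$ can be approximated by those of feasible rewards. This proves the statement about optimal cost. ∎

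## 7. Proof of Theorem 3

Every stage game in this class has gains $q+Sz$, where $S$ is skew-symmetric and $S_{cc'}=0$ unless the owners are adjacent. For $n=2$, this holds because the stage game is zero-sum. For $n\ge3$, it holds for the rewards, and the continuation terms change only $q$. Both $q$ and $S$ are linear in $r$.

Let $S_{\rm in}$ be the restriction of $S$ to the inner coordinates. An empty matrix counts as invertible. The next lemma extends [1, Lemma 2].

**Lemma 6.** The profile $\sigma$ is the unique equilibrium if and only if $q_c=0$ for inner $c$, $q_c<0$ for spare $c$, and $S_{\rm in}$ is invertible.

*Proof.* Assume the conditions. At any equilibrium, $0\le T=q\cdot z$. So all spare coordinates vanish and $T=0$. By (3), all inner gains vanish. Invertibility gives $z=0$.

Conversely, let $\sigma$ be the unique equilibrium. Then $q$ is zero on inner coordinates and nonpositive on spare ones. Let $I$ be the set of spare $c$ with $q_c=0$.

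Tucker's theorem [15] states that every skew-symmetric matrix $N$ admits a vector $\zeta\ge0$ with $N\zeta\ge0$ and $\zeta+N\zeta>0$. Apply it to $N=-U^\top SU$, where $U$ has columns $\pm\mathbf e_c$ for inner $c$ and $\mathbf e_c$ for $c\in I$. Then $z=U\zeta$ satisfies $(Sz)_c=0$ for inner $c$, and
$$z_c\ge0,\qquad(Sz)_c\le0,\qquad z_c-(Sz)_c>0\qquad(c\in I).$$
Since $z^\top Sz=0$, we also have $z_c(Sz)_c=0$ on $I$. Thus a small positive multiple of $z$ is an equilibrium. Uniqueness forces $z=0$, and hence $I=\emptyset$.

Finally, a small nonzero kernel vector of $S_{\rm in}$ would give another equilibrium. ∎

If $S_{\rm in}$ is invertible, its Pfaffian has a nonzero term. This term is a perfect matching of the inner coordinates in which matched coordinates have adjacent owners. Counting the pairs on each edge gives the required integer weights.

Conversely, such weights give such a matching, and a matching algorithm finds one in polynomial time. The matching is a scheme without a triple. Its game $Z$ belongs to the network class if each idle penalty is paid to a neighbor. Constant transfers along a spanning tree realize $v/H$. As in Section 4, $r^1=\kappa Z+v/H$ is feasible for small $\kappa>0$.

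Now let $r$ belong to the relaxation. For $t\in(0,1]$, the rewards $r^t$ satisfy the bounds, the value constraint, and the conditions on $q$ in Lemma 6. At each stage, $\det S_{\rm in}(t)$ is a polynomial of degree at most $D$ that is nonzero at $t=1$.

Let $D^*$ be the sum of $D$ over all stages. At most $D^*$ values of $t$ fail. So one of
$$t=\frac{k\tau}{D^*+1},\qquad k=1,\dots,D^*+1,$$
gives feasible rewards, and we find it by computing determinants. The cost bound follows from convexity. ∎

## 8. Limits of Theorem 2

**Some unused actions are needed.** Let three players have two actions each, and pay everyone $1$ if all choose alike and $0$ otherwise. The uniform profile is an equilibrium, so the relaxation has cost zero. But the two strict equilibria survive every small modification.

**Two players do not suffice.** A unique equilibrium of a bimatrix game has no unused best replies, by Norde's theorem that every bimatrix game has an equilibrium with this property [16]. So the index obstruction of [9, 10] applies. The mixed equilibrium of a $2\times2$ coordination game has index $-1$. It cannot be made unique by arbitrarily small on-path changes, however many unused actions there are.

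**The error in (b) cannot be zero.** Suppose the restricted game is constant and $d_i>0$. Moves of player $i$ within her support can be blocked only by the other players' unused actions. If $E<m_i$, there are at most $d_i$ of these. Any $d_i$ homogeneous weak linear inequalities in $\mathbb R^{d_i}$ have a nonzero solution, so a second equilibrium exists. This also shows that the condition $E\ge m_i$ in (a) cannot be dropped.

**Part (a) does not extend to all costs unless P = NP.** For the full $L^1$ cost, deciding whether cost zero is attained means deciding whether a given equilibrium is unique. This is coNP-hard in general-sum games [17].

We do not claim that twelve is the least sufficient number of unused actions. The off-path rewards in (b) have polynomial bit length, but they may be exponentially large.
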